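\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{procbox}[1]{\begin{mdframed}[nobreak=true]\centerline{#1}\smallskip\noindent\ignorespaces}{\end{mdframed}}

\newcommand{\LDC}{\ensuremath{\mathsf{LDC}}}
\newcommand{\aLDC}{\ensuremath{\mathsf{aLDC}}}
\newcommand{\paLDC}{\ensuremath{\mathsf{paLDC}}}
\newcommand{\raLDC}{\ensuremath{\mathsf{raLDC}}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\Ham}{\mathsf{Ham}}
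\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Compile}{\mathsf{Compile}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Recover}{\mathsf{Recover}}
\newcommand{\PuzzGen}{\mathsf{PuzzGen}}
\newcommand{\PuzzSolve}{\mathsf{PuzzSolve}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}

\title{A Short Proof of Amortized Local Decoding\\ for Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An amortized locally decodable code (\aLDC) recovers any long enough interval of the message with few queries per recovered bit. Blocki and Zhang (ITC'25) showed that a Hamming \aLDC\ whose decoder reads intervals of polylogarithmic length can be compiled into an \aLDC\ for insertions and deletions, losing only constant factors in rate, error tolerance and amortized locality. Their proof extends the block decomposition, buffer finding and noisy search analysis of Block et al.\ (FSTTCS'20).

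Our first contribution is a proof of this theorem in about two pages, which assumes only an asymptotically good Insdel code and Hoeffding's inequality. We cut the \emph{received} word into equal cells, and arrange that a lightly damaged cell can be decoded wherever it starts. Decoding is then a search in an ordinary, nearly sorted array. Our second contribution is a simpler private-key Hamming code to feed to the compiler: an interleaver with secretly rotated rows. Together they give Insdel \aLDC s with constant rate, error tolerance and amortized locality for private-key and resource-bounded channels.
\end{abstract}

\section{Introduction}

A locally decodable code (\LDC) lets a receiver learn any one message bit by probing a few positions of a corrupted codeword. Against Hamming errors, the rate, the error tolerance and the number of probes cannot all be constant \cite{KT}. Against insertions and deletions (\emph{Insdel} errors), a constant number of probes is impossible at any rate \cite{Gupta}. The known positive results come from compilers that turn Hamming \LDC s into Insdel \LDC s and multiply the number of probes by a polylogarithmic factor \cite{OPC,BBGKZ}. Appendix~\ref{app:related} says more about this line of work.

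Blocki and Zhang \cite{BZham} proposed to decode a whole interval of the message and to count probes per recovered bit. They call such a code \emph{ideal} if this ratio, the rate and the error tolerance are all constant. In \cite{BZ} they gave a compiler that takes ideal Hamming codes to ideal Insdel codes, provided that the Hamming decoder reads long intervals. They used it to build ideal Insdel codes for private-key and resource-bounded channels.

The analysis of that compiler imports six statements from Block et al.\ \cite{BBGKZ} and adapts the search built on them. A reader who wants the whole proof needs both papers. This prompts the question:

\begin{quote}\emph{How much of this machinery does amortized Insdel decoding need?}\end{quote}

\subsection{Our Contributions}

We prove the compiler theorem \cite[Theorem 20]{BZ} without using any lemma from \cite{BZ,BBGKZ,OPC}. (Numbers refer to the arXiv version of \cite{BZ}.) Our encoder frames its blocks differently. The hypotheses are the same and the guarantees are at least as strong.

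\begin{informal}[Informal, see Theorem~\ref{thm:main}]
A Hamming \aLDC\ whose decoder reads intervals of length $t$ can be compiled into an Insdel \aLDC\ of length $n$. The rate and error tolerance drop by constant factors, the decoding error grows negligibly, and the amortized locality is multiplied by $O(1+(\log^{3.5} n)/t)$.
\end{informal}

The corresponding factor in \cite{BZ} is $O(1+(\log^4 n)/t)$; the gain comes merely from taking fewer samples. We also derive both applications from scratch.

\begin{informal}[Informal, see Corollaries~\ref{cor:private} and~\ref{cor:resource}]
There is an ideal private-key Insdel \aLDC\ for message intervals of length $\Omega(\log^5 n)$. Given a pseudorandom generator and puzzles of length $\ell_P$ that the channel cannot break, there is a keyless one for intervals of length $\Omega(\log^5 n+\ell_P)$.
\end{informal}

The generator and the term $\ell_P$ do not appear in the statement of \cite[Corollary 35]{BZ}. Both are implicit in the construction there, which reads a whole puzzle and derives a long key from its solution.

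\subsection{Technical Overview}

\paragraph{Recalling the earlier compilers.}
The compilers of \cite{OPC,BBGKZ,BZ} split the Hamming codeword into short blocks, attach an index to each, and protect each with an inner Insdel code. The decoder finds a block by a noisy binary search on the indices. Blocki and Zhang amortize by letting one search serve many consecutive blocks. We keep this plan.

The analysis in \cite{BBGKZ,BZ} follows each \emph{sent} block through the channel. The images have unknown boundaries and unequal lengths, while the search samples positions of the received word. One must therefore find buffers, compare intervals of positions with intervals of blocks, and reconcile several notions of goodness.

\paragraph{Challenge 1: Unknown boundaries.}
We cut the \emph{received} word into equal cells and follow each cell backwards through the channel. Its preimage can start anywhere, so we make the starting point irrelevant. An inner codeword $c$ of length $N$ is framed as $0^N c\,1^N$, and the frame is repeated six times. Every substring of twice the frame length contains a whole frame. The markers $0^N$ and $1^N$ locate it whatever $c$ looks like, so the inner code is a black box.

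\paragraph{Challenge 2: Searching.}
Decoding each cell gives an array with random access. Its lightly damaged entries are sorted, because their preimages are disjoint and in order. Searching such an array is the toy problem that Block et al.\ use to explain their algorithm \cite[Section 1.1]{BBGKZ}, with a local density condition due to Erd\H{o}s, Graham and Szemer\'edi \cite{EGS}. That search is their idea. Our point is that with cells the toy problem is the whole problem: no block lengths enter the search, and amortization adds one term to one inequality.

\paragraph{Challenge 3: A Hamming code that reads intervals.}
Blocki and Zhang permute sub-blocks of a tuned size. We write short codewords as the columns of a matrix, rotate each row by a secret amount, and add a one-time pad. Neighbouring columns stay together in every row, and the errors within one column become independent. A single code serves every $t$.

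\subsection{Preliminaries}

\paragraph{Notation.}
All strings are binary and logarithms are to base $2$. We write $[n]=\{1,\dots,n\}$, $x[a,b]$ for a substring, and $\circ$ for concatenation. An \emph{edit} is one insertion or one deletion, and $\ED$ and $\Ham$ denote edit and Hamming distance. A word $\tilde y$ is \emph{$\delta$-close} to $y$ if $\Ham(y,\tilde y)\le\delta|y|$ in the Hamming setting, and if $\ED(y,\tilde y)\le2\delta|y|$ in the Insdel setting. As in \cite{BZ}, a decoder knows the length of the word it receives. All lengths are assumed sufficiently large.

\begin{definition}[\aLDC\ \cite{BZham,BZ}]\label{def:aldc}
A code $(\Enc,\Dec)$ on $k$-bit messages is an $(\alpha,\kappa,\delta,\eps)$-\aLDC\ if the following holds for every message $x$, every $\tilde y$ that is $\delta$-close to $\Enc(x)$, and every $[L,R]\subseteq[k]$ of length $\ell\ge\kappa$. The decoder $\Dec^{\tilde y}(L,R)$ makes at most $\alpha\ell$ queries, and outputs $x[L,R]$ with probability at least $1-\eps$. The code is \emph{$t$-consecutive interval querying} if in every such run the queries can be covered by at most $\alpha\ell/t$ intervals of length $t$.
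\end{definition}

The definition in \cite{BZ} asks that the queries be exactly a disjoint union of intervals of length $t$. This implies ours, so our compiler accepts every code that theirs does. Queries may be adaptive.

We use two outside results. The first is Hoeffding's inequality \cite{Hoeffding}: the average of $s$ independent $[0,1]$-valued variables exceeds its mean by $\xi$ or more with probability at most $e^{-2\xi^2s}$. The second is the existence of good Insdel codes, with lengths made exact by padding.

\begin{fact}[Schulman and Zuckerman \cite{SZ}]\label{fact:sz}
There are constants $\beta\in\mathbb N$ and $\gamma\in(0,1)$ such that, for every large $h$, some code $C:\bits^h\to\bits^{\beta h}$ can be encoded, and decoded from any $\gamma\beta h$ edits, in polynomial time.
\end{fact}

We write $C$ for this code at every length, and let its decoder return some $h$-bit string on every input. A bit flip is two edits, so $C$ also corrects a $\gamma/2$ fraction of flips.

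\subsection{Organization}

Section~\ref{sec:compiler} contains the entire proof of the compiler theorem. Sections~\ref{sec:private} and~\ref{sec:resource} treat private-key and resource-bounded channels. Each first builds a Hamming code and then compiles it.

\section{The Compiler from Hamming to Insdel \aLDC s}\label{sec:compiler}

Let $m$ be the length of the Hamming codeword. Fix a block size $\tau$ with $\log m\le\tau\le m$ and a sample size $s=\omega(\log m)$. Put $B=\lceil m/\tau\rceil$ and $N=2\beta\tau$. We identify $\bits^\tau$ with $[2^\tau]\supseteq[B]$.

\begin{procbox}{$\Compile(y)$}
Pad $y\in\bits^m$ with zeros and write it as $w_1\circ\dots\circ w_B$ with $w_j\in\bits^\tau$.
\begin{enumerate}
\item Let \emph{frame} $j$ be $0^N\circ C(j\circ w_j)\circ1^N$, of length $3N$.
\item Let \emph{block} $j$ be six copies of frame $j$, of length $18N$.
\item Output the concatenation $Y$ of blocks $1,\dots,B$, of length $n=18NB=\Theta(m)$.
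\end{enumerate}
\end{procbox}

Let $\tilde Y$ be any received word. The decoder truncates it or pads it with zeros to get a word $Z$ of length $n$. Since the two lengths differ by at most $\ED(Y,\tilde Y)$,
\[E:=\ED(Y,Z)\le2\,\ED(Y,\tilde Y).\]
Cut $Z=z_1\circ\dots\circ z_M$ into $M=3B$ \emph{cells} of length $6N$.

\subsection{Reading a Cell}

\begin{procbox}{$\Read(z)$}
The \emph{score} of an offset $i$ in a string $z$ is the number of ones in $z[i+1,i+N]$ plus the number of zeros in $z[i+2N+1,i+3N]$.
\begin{enumerate}
\item Choose the first offset $i\in\{0,\dots,3N-1\}$ of least score.
\item Apply the decoder of $C$ to $z[i+N+1,i+2N]$. Output the result as a pair of $\tau$-bit strings, the \emph{label} and the \emph{data} of $z$.
\end{enumerate}
\end{procbox}

\begin{lemma}\label{lem:read}
Let $z\in\bits^{6N}$, and let $v$ be a substring of $Y$ with $e:=\ED(v,z)\le\gamma N/30$. Then $\Read(z)=(j,w_j)$ for some block $j$ that overlaps $v$.
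\end{lemma}

\begin{proof}
Extend $Y$ to the right forever by arbitrary frames, and let $V$ be the suffix that begins with $v$. The $e$ edits turn $V$ into a string $V'$ that begins with $z$. One edit changes the contents of a fixed interval of positions by at most one deletion and one insertion. Hence corresponding intervals of $V$ and $V'$ are within $2e$ edits of each other, and corresponding scores differ by at most $2e$.

Some frame starts at an offset in $\{0,\dots,3N-1\}$ of $V$, and this offset scores $0$ in $V$. So the chosen offset $i$ scores at most $2e$ in $V'$, and at most $4e$ in $V$.

Let $\Delta\le3N/2$ be the distance from $i$ to the nearest frame start. If $i$ is before that start, then $V[i+1,i+N]$ contains $\min(\Delta,2N-\Delta)\ge\Delta/3$ of the ones that close the previous frame. If $i$ is after it, then $V[i+2N+1,i+3N]$ contains as many of the zeros that open the next frame. Therefore $\Delta\le12e$.

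It follows that $z[i+N+1,i+2N]$ is within $2e+2\Delta\le26e\le\gamma N$ edits of the codeword in that nearest frame, and is decoded to its contents. The frame contains position $i+N+1\le4N<|v|$ of $V$, so it is a frame of $Y$ that overlaps $v$.
\end{proof}

\subsection{Clean and Safe Cells}

Turn $Z$ into $Y$ by $E$ edits, carrying the cell boundaries along. This gives a factorization $Y=v_1\circ\dots\circ v_M$ with $\sum_p\ED(v_p,z_p)\le E$.

\begin{definition}
A cell $p\in[M]$ is \emph{clean} if $\ED(v_p,z_p)\le\gamma N/30$, and \emph{dirty} otherwise. It is \emph{safe} if every interval $I\subseteq[M]$ containing $p$ has at most $|I|/10$ dirty cells. A block $j$ is \emph{lost} if no safe cell has label $j$, or if some dirty cell has label $j$.
\end{definition}

Safe cells are clean, as we see by taking $I=\{p\}$. A clean cell has $5N<|v_p|<7N$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
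\item[(a)] The labels of the clean cells are non-decreasing from left to right. At most five clean cells have any given label $j$, and they all have data $w_j$.
\item[(b)] At most $1000E/(\gamma N)$ blocks are lost.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:read}, a clean cell $p$ reads $(j,w_j)$ for a block $j$ that overlaps $v_p$. The pieces $v_p$ are disjoint and in order, so these labels are sorted. A block has length $18N$. Among the pieces longer than $5N$, at most three lie inside it and at most two others overlap it.

(b) There are $D\le30E/(\gamma N)$ dirty cells. The unsafe cells are covered by intervals in which more than a tenth of the cells are dirty. In a minimal such cover no cell lies in three intervals, because among three intervals with a common point one lies in the union of the other two. So there are at most $20D$ unsafe cells, and their pieces $v_p$ have total length at most $120ND+E$.

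Suppose one of the central $4N$ bits of block $j$ lies in $v_p$ with $p$ safe. Then $v_p$ lies inside block $j$, since $|v_p|<7N$, and so $p$ has label $j$. Hence at most $(120ND+E)/(4N)$ blocks have no safe cell with their label. At most $D$ blocks have the label of a dirty cell. The total is at most $31D+E/(4N)\le1000E/(\gamma N)$.
\end{proof}

\subsection{Recovering a Page of Blocks}

Put $g=s\lceil\log M\rceil$. Split $[B]$ into \emph{pages} of $g$ consecutive indices, the last of which may be shorter. A full page accounts for $T=g\tau=O(s\tau\log n)$ bits of $y$.

\begin{procbox}{$\Recover^{\tilde Y}(J)$}
Let $a$ be the first index of the page $J$, and set $I\leftarrow[M]$.
\begin{enumerate}
\item While $|I|>50g$: read $s$ independent uniform cells of $I$. If more than half have label less than $a$, remove the first $\lfloor|I|/4\rfloor$ cells of $I$. Otherwise remove the last $\lfloor|I|/4\rfloor$.
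\item Read all cells of $I$. For each $j\in J$, output the data of the first of them with label $j$, or $0^\tau$ if there is none.
\end{enumerate}
\end{procbox}

Imagine running $\Recover$ once on every page, with independent coins. Let $\tilde y$ be the first $m$ bits of the concatenated outputs. We call $\tilde y$ the \emph{simulated word}.

\begin{theorem}\label{thm:recover}
Each call to $\Recover$ makes $O(T)$ queries. For every $y$ and $\tilde Y$, except with probability $\nu:=4M(\log M)e^{-s/200}=\negl(n)$,
\[\Ham(y,\tilde y)\le(1000/\gamma)\,\ED(Y,\tilde Y).\]
\end{theorem}

\begin{proof}
Each round removes at least a fifth of $I$, so there are at most $4\log M$ rounds. Thus a call reads at most $54g$ cells, of $O(\tau)$ bits each.

Fix a safe cell $p$, let $J$ be the page containing its label, and consider a round of $\Recover(J)$ that begins with $p\in I$. At most a tenth of $I$ is dirty. We use Lemma~\ref{lem:cells}(a) in the two cases where $p$ is at risk.
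\begin{itemize}
\item \emph{$p$ is in the first quarter of $I$.} A cell with label less than $a$ is dirty or precedes $p$. Such cells make up at most $\frac1{10}+\frac14$ of $I$.
\item \emph{$p$ is in the last quarter of $I$.} A cell with label at least $a$ is dirty, or follows $p$, or is one of the at most $5g\le|I|/10$ clean cells with a label in $J$. Such cells make up at most $\frac1{10}+\frac14+\frac1{10}$ of $I$.
\end{itemize}
In either case, $p$ is removed only if at least half of the samples fall in a set of density at most $0.45$. By Hoeffding's inequality this has probability at most $e^{-s/200}$.

Take a union bound over cells and rounds. Except with probability $\nu$, every safe cell survives the search for the page containing its label. If block $j$ is not lost, the final interval then contains a cell with label $j$. Every such cell is clean, so the output for $j$ is $w_j$. By Lemma~\ref{lem:cells}(b), the number of wrong bits is at most $1000E\tau/(\gamma N)\le500E/\gamma$.
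\end{proof}

\subsection{Simulating the Hamming Decoder}

\begin{construction}\label{con:compiler}
Given a Hamming code $(\Enc_h,\Dec_h)$ of length $m$, let $\Enc(x)=\Compile(\Enc_h(x))$. The decoder $\Dec^{\tilde Y}(L,R)$ runs $\Dec_h(L,R)$ and returns its output. The first time $\Dec_h$ asks for a bit in a page, it calls $\Recover$ on that page and stores the result. All queries are answered from the stored pages.
\end{construction}

\begin{theorem}\label{thm:main}
Let $(\Enc_h,\Dec_h)$ be a $t$-consecutive interval querying Hamming $(\alpha_h,\kappa_h,\delta_h,\eps_h)$-\aLDC\ of length $m$. Then Construction~\ref{con:compiler} is an Insdel $(\alpha,\kappa,\delta,\eps)$-\aLDC\ of length $n=\Theta(m)$, with
\[\alpha=O\Bigl(\alpha_h\Bigl(1+\frac{s\tau\log n}{t}\Bigr)\Bigr),\qquad\kappa=\kappa_h,\qquad\delta=\Omega(\delta_h),\qquad\eps=\eps_h+\negl(n).\]
\end{theorem}

\begin{proof}
Set $\delta=\gamma\delta_hm/(2000n)$ and let $\tilde Y$ be $\delta$-close to $Y=\Enc(x)$. Computing pages on demand has the same distribution as computing them all in advance. So $\Dec^{\tilde Y}$ behaves as $\Dec_h^{\tilde y}$, where the simulated word $\tilde y$ is independent of the coins of $\Dec_h$. By Theorem~\ref{thm:recover}, $\tilde y$ is $\delta_h$-close to $\Enc_h(x)$ except with probability $\nu$. The decoding error is therefore at most $\eps_h+\nu$.

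On a request of length $\ell$, the queries of $\Dec_h$ lie in at most $\alpha_h\ell/t$ intervals of length $t$. Each interval meets at most $t/T+2$ pages, and each page costs $O(T)$ queries. The total is $O(\alpha_h\ell(1+T/t))$. We let $\Dec$ abort rather than exceed this budget. That can happen only when $\tilde y$ is not $\delta_h$-close, an event already counted in $\nu$.
\end{proof}

Taking $s=\lceil\log^2m\rceil$ gives the bound $O(\alpha_h(1+\tau\log^3n/t))$ of \cite[Theorem 20]{BZ}. (The additive $1$ is left out of the statement there, but it arises in the proof and is necessary for large $t$.) Taking $s=\lceil\log^{3/2}m\rceil$ and $\tau=\lceil\log m\rceil$ gives $T=O(\log^{3.5}n)$. For these choices, each call to $\Recover$ runs in polylogarithmic time.

\begin{corollary}
An ideal Hamming \aLDC\ that is $t$-consecutive interval querying for some $t=\Omega(\log^{3.5}n)$ yields an ideal Insdel \aLDC.
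\end{corollary}

\section{Ideal Insdel \aLDC s with a Private Key}\label{sec:private}

From here on, $k$ and the codeword lengths are polynomially related to the security parameter, and ``negligible'' refers to $k$. We fix $s=\lceil\log^{3/2}k\rceil$. One game covers both relaxed settings.

\begin{definition}[\paLDC\ and \raLDC\ \cite{BZham,BZ}]
A key $\sk$ is drawn and hidden from the adversary. In each of $q$ rounds, the adversary chooses $x$, receives $\Enc_\sk(x)$, and returns a $\delta$-close word. It \emph{wins} if, in some round, $\Dec_\sk$ errs on some interval of length at least $\kappa$ with probability more than $\eps$ over the decoder's coins. A code that obeys the query bound of Definition~\ref{def:aldc} is \emph{secure} against a class $\calR$ of algorithms if every member of $\calR$ wins with negligible probability.

It is an $(\alpha,\kappa,\delta,\eps,q)$-\paLDC\ if it runs in probabilistic polynomial time and is secure against all such adversaries. It is an $(\alpha,\kappa,\delta,\eps,\calR)$-\raLDC\ if it has no key and is secure against $\calR$ for $q=1$.
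\end{definition}

\subsection{A Hamming \paLDC\ from Rotated Rows}

Hiding a reordering behind a one-time pad is due to Lipton \cite{Lipton}, and Ostrovsky, Pandey and Sahai \cite{OPS} used it for local decoding. We take the reordering to be a classical interleaver with rotated rows.

\begin{construction}\label{con:private}
Let $d=\beta s$, and let $W$ be the least power of two with $Ws\ge k$. The key consists of uniform shifts $\sigma_1,\dots,\sigma_d\in\mathbb Z_W$ and a uniform pad $r\in\bits^{[d]\times\mathbb Z_W}$. Pad $x$ with zeros and cut it into $s$-bit pieces $x_j$, for $j\in\mathbb Z_W$. The codeword is the matrix $y$ given by
\[y[i,\,j+\sigma_i]=C(x_j)[i]\oplus r[i,\,j+\sigma_i],\]
written out row by row. Its length is $m=dW=\Theta(k)$. For each piece $x_j$ that meets $[L,R]$, the decoder reads the $d$ entries $(i,j+\sigma_i)$, removes the pad, and decodes $C$.
\end{construction}

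\begin{theorem}\label{thm:private}
For every $t$, Construction~\ref{con:private} is a $t$-consecutive interval querying Hamming $(5\beta,st,\gamma/4,0,1)$-\paLDC. It is secure even against unbounded adversaries.
\end{theorem}

\begin{proof}
An interval of length $\ell\ge st$ meets at most $\ell/s+2$ consecutive pieces. In each row these occupy at most two intervals. So the queries can be covered by $d\bigl((\ell/s+2)/t+2\bigr)\le5\beta\ell/t$ intervals of length $t$.

Say that an \emph{overload} occurs if some $C(x_j)$ suffers more than $\gamma d/2$ flips. Without an overload, decoding is always correct. Because of the pad, the adversary's view is independent of the shifts, and hence so is its error matrix $f$. Fix $f$, which has weight at most $\gamma dW/4$. The number of flips in $C(x_j)$ is $\sum_if[i,j+\sigma_i]$, a sum of $d$ independent bits with mean at most $\gamma d/4$. By Hoeffding's inequality, an overload has probability at most $We^{-\gamma^2d/8}=\negl(k)$.
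\end{proof}

\subsection{Compiling the \paLDC}

We use the reduction of Block and Blocki \cite{BB}, as \cite{BZ} does. Given an Insdel adversary $\calA$, define a Hamming adversary $\calB_\calA$ as follows. It forwards the messages of $\calA$, and hands $\calA$ the word $\Compile(y)$ for each codeword $y$ it receives. From the reply it computes the simulated word $\tilde y$ with fresh coins. It returns $\tilde y$ if this is $\delta_h$-close to $y$, and returns $y$ otherwise.

\begin{theorem}\label{thm:transfer}
Suppose a $t$-consecutive interval querying Hamming code with parameters $(\alpha_h,\kappa_h,\delta_h,\eps_h)$ is secure for $q$ rounds against $\{\calB_\calA:\calA\in\calR\}$. Then its compilation, with the same key, is secure for $q$ rounds against $\calR$, with the parameters of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
The length and the query bound are as before. There are countably many algorithms $\calB_\calA$; let $\mu_1,\mu_2,\dots$ be their winning probabilities. Following Bellare \cite{Bellare}, choose $k_1<k_2<\cdots$ so that $\mu_1(k),\dots,\mu_h(k)\le k^{-2h}$ for $k\ge k_h$, and put $\eta(k)=k^{-h}$ for $k_h\le k<k_{h+1}$. Then $\eta$ is negligible, and each $\mu_i$ is eventually at most $\eta^2$. Set $\eps=\eps_h+\nu+\eta$.

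Condition on a key and a transcript on which $\calA$ wins, and fix a winning round and interval. The coins that produce $\tilde y$ are independent of this conditioning. Let $\omega$ be the probability that $\tilde y$ is $\delta_h$-close and makes $\Dec_h$ err on that interval with probability more than $\eps_h$. By Theorem~\ref{thm:recover}, the compiled decoder errs with probability at most $\nu+\omega+\eps_h$, so $\omega>\eta$. Hence $\Pr[\calB_\calA\text{ wins}]\ge\eta\Pr[\calA\text{ wins}]$, and $\calA$ wins with probability at most $\eta$ for all large $k$.
\end{proof}

Countability served only to give a common negligible bound. Such a bound also exists for polynomial-size circuits: take the best adversary of size $k^h$ for each $h$.

\begin{corollary}\label{cor:private}
There is an Insdel $(O(1),O(\log^5n),\Omega(1),\negl(n),1)$-\paLDC\ of constant rate.
\end{corollary}

\begin{proof}
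Apply Theorem~\ref{thm:transfer} to Theorem~\ref{thm:private} with $\tau=\lceil\log m\rceil$ and $t=T=O(\log^{3.5}n)$. Then $\alpha=O(1)$ and $\kappa=sT=O(\log^5n)$.
\end{proof}

\section{Ideal Insdel \aLDC s against Resource-bounded Channels}\label{sec:resource}

Following \cite{BKZ,ABB,BZ}, we replace the shared key by a puzzle that the decoder can solve and the channel cannot.

\begin{definition}
A \emph{puzzle} is a pair of algorithms with $\PuzzSolve(\PuzzGen(c))=c$ for every seed $c$. A \emph{generator} $G$ maps seeds to keys of Construction~\ref{con:private}. They are \emph{secure} against a class if, for independent uniform seeds $c,c'$, no member of the class has non-negligible advantage in distinguishing $(\PuzzGen(c),c)$ from $(\PuzzGen(c'),c)$, or $G(c)$ from a uniform key.
\end{definition}

The condition on the puzzle follows from the one in \cite[Definition 30]{BZ}. Let $\ell_P\le k$ be the length of a puzzle.

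As in \cite{BZ}, reductions need some room. Let $\calR^+$ consist of the algorithms that run a member of $\calR$ once and also carry out the routine steps of our reductions. These steps are encoding, compiling, computing the simulated word, counting errors, and evaluating $G$ and $\PuzzGen$. None of them solves a puzzle.

\subsection{A Hamming \raLDC}

\begin{construction}\label{con:resource}
The encoder draws a seed $c$ and computes $y$ by Construction~\ref{con:private} with key $G(c)$. It pads $P=\PuzzGen(c)$ to the next multiple of $s$ in length and sets $Q=C(P)$. It outputs $y$ followed by $\lceil m/|Q|\rceil$ copies of $Q$. The total length is $m'=\Theta(k)$.

The decoder views $Q$ as $s$ equal segments and reads each segment from an independent uniform copy. It decodes $C$, solves the puzzle, applies $G$, and runs the decoder of Construction~\ref{con:private}.
\end{construction}

\begin{theorem}\label{thm:resource}
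If the puzzle and the generator are secure against $\calR^+$, then for every $t$, Construction~\ref{con:resource} is a $t$-consecutive interval querying Hamming $(7\beta,\,st+\ell_P,\,\gamma m/(4m'),\,e^{-\gamma^2s/8},\,\calR)$-\raLDC.
\end{theorem}

\begin{proof}
For a request of length $\ell\ge st+\ell_P$, the segments are covered by $|Q|/t+s\le2\beta\ell/t$ intervals of length $t$. Theorem~\ref{thm:private} accounts for the other queries.

There are at most $\gamma m/4$ flips, so each of the two parts of the codeword has error density at most $\gamma/4$. The error density of the assembled copy of $Q$ is an average of $s$ independent variables in $[0,1]$, and its mean is at most $\gamma/4$. So the decoder obtains the right key except with probability $e^{-\gamma^2s/8}$. Thus an adversary can win only by causing an overload in $y$.

Consider the test that takes a puzzle and a key, builds the codeword for the adversary's message from them, and accepts if the adversary's reply is close and causes an overload. With $U$ a uniform key, run it on
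\[(\PuzzGen(c),G(c)),\qquad(\PuzzGen(c'),G(c)),\qquad(\PuzzGen(c'),U).\]
The first input gives the real game. The acceptance probability changes negligibly from the first input to the second by the security of the puzzle, and from the second to the third by the security of $G$. In the third the key is uniform and independent of the puzzle, so the test accepts with negligible probability by the proof of Theorem~\ref{thm:private}.
\end{proof}

\subsection{Compiling the \raLDC}

\begin{corollary}\label{cor:resource}
Suppose there are a puzzle of length $\ell_P\le k$ and a generator that are secure against $(\calR^+)^+$. Then there is an Insdel $(O(1),O(\log^5n+\ell_P),\Omega(1),\negl(n),\calR)$-\raLDC\ of constant rate.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:resource}, Construction~\ref{con:resource} is secure against $\calR^+$, which contains $\calB_\calA$ for every $\calA\in\calR$. Apply Theorem~\ref{thm:transfer} with $\tau=\lceil\log m'\rceil$ and $t=T$.
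\end{proof}

\appendix
\section{Further Discussion of Related Work}\label{app:related}

\paragraph{Hamming-to-Insdel compilers.}
The first compiler is due to Ostrovsky and Paskin-Cherniavsky \cite{OPC}. It uses a greedily constructed inner code and searches a corrupted sorted list. Cheng, Li and Zheng \cite{CLZ} reuse that search, treating intervals of the received word as list elements weighted by their lengths. Block et al.\ \cite{BBGKZ} gave a second proof with efficient inner decoding. They find zero buffers by using the fact that substrings of Schulman--Zuckerman codewords have large weight. Equal cells make the weighted list unnecessary, and the two-sided frame makes the weight property unnecessary. With $t=1$, Theorem~\ref{thm:recover} and the argument for Theorem~\ref{thm:main} also give the unamortized compiler for binary \LDC s.

\paragraph{Standard ingredients.}
Buffers between inner codewords go back at least to \cite{SZ}, and choosing the offset that best matches a known marker is the classical method of frame synchronization. The bound on unsafe cells is the one-dimensional Hardy--Littlewood maximal inequality with its usual covering proof. It plays the role that the bound of \cite{EGS} plays in \cite{BBGKZ}. Encoding a short secret by repetition, so that it can be read locally, is taken from \cite{BKZ}.

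\paragraph{Amortized codes.}
Ideal Hamming \aLDC s for private-key and resource-bounded channels first appeared in \cite{BZham}. Blocki and Zhang \cite{BZrelaxed} have since built ideal \emph{relaxed} \aLDC s, whose decoder may refuse to answer, against unrestricted Hamming channels. They note that no ideal \aLDC\ without this relaxation is known for such channels, and we do not address that question.

\end{document}
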